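\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbf{F}_q}
\newcommand{\FF}{\mathbf{F}_{q^2}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary: 51E20, 51E21. Secondary: 11E04, 11G20, 51E12}

\title{Extensions of Partial Flocks of the Quadratic Cone over $\F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a partial flock of the quadratic cone of $\PG(3,q)$, where
$q$ is an odd prime, extends to a flock as soon as it has at least
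$3(q-1)/4$ conics. We also show, for every odd prime power $q$, that a
partial flock with more than $(q-1)/2$ conics lies in only one maximal
partial flock, and that this bound is exact.
\end{abstract}

\maketitle

\section{Introduction}

How many pairwise disjoint conics must be given on a quadratic cone of
$\PG(3,q)$ before they are forced to belong to a partition of the cone,
less its vertex, into $q$ conics? Such a partition is called a
{\em flock}, and a set of $q-\delta$ disjoint conics is a {\em partial
flock} of {\em deficiency} $\delta$. Flocks give rise to translation
planes and to generalized quadrangles \cite{FT}, \cite{Thas}, and the
question is their counterpart of Segre's problem on large arcs.

Payne and Thas \cite{PT} showed that a partial flock of deficiency one
always extends to a flock. For even $q$, Storme and Thas \cite{ST}
reached deficiencies of about $\sqrt q$. For odd $q$, the best result
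known to us is due to Sziklai \cite{Sz1} (see also \cite{Sz2}), who
proved extendability when $q>19$ and $\delta<\sqrt q/4$ by placing the
uncovered points on a curve of small degree. When $q$ is prime, his
approach reaches a small multiple of $q$, roughly $q/40$. Johnson
\cite{Jo} treated the partial flocks that properly contain $(q-1)/2$
conics whose planes share a line.

From now on $q$ is odd. We first deal with uniqueness. The cone is a
tangent section of a quadric threefold, and each of its conics
determines another tangent section. On each of these sections a certain
form of degree $q+1$ is a square. For a partial flock the square roots
can be glued together, much as in Segre's construction of the envelope
of the tangents to an arc \cite{Se}, and this gives a polynomial identity
on the threefold (Proposition \ref{glue}). It follows that a partial
flock with more than $(q-1)/2$ conics lies in a single maximal partial
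flock (Theorem \ref{unique}).

Our main result is that, for $q$ prime, every partial flock with
$\delta\le (q+3)/4$ extends to a flock (Theorem \ref{main}). The identity
shows that the curve of uncovered points is cut out by a surface of degree
$2\delta$, and that the tangent planes of this surface are degenerate for
the quadratic form. With this information we construct a quadratic
differential on the curve that vanishes at more rational points than its
degree allows, and the curve has to break up into conics. When $q$ is not
prime, we do not obtain a bound linear in $q$. In that case the argument
replaces $\sqrt q/4$ by $\sqrt q/2+1$ if $q$ is a square, and by about
$\sqrt{pq}/2$ if it is not, $p$ being the characteristic (Theorem
\ref{powers}).

In Section \ref{examples} we use Hasse's bound to exhibit maximal partial
flocks with $(q+1)/2$ conics (Proposition \ref{half}). They show that
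Theorem \ref{unique} is best possible for every $q$, and that the bound in
Theorem \ref{main} is within a factor $2$ of the truth. That bound is
exact for $q=7$. We do not determine the best constant for large $q$.

\section{Notation and terminology}

We fix the following notation.

\begin{itemize}
\item[$\F$ :] The field with $q$ elements, of odd characteristic $p$.
\item[$k$ :] An algebraic closure of $\F$.
\item[$\chi$ :] The quadratic character of $\F$, with $\chi(0)=0$.
\item[$\cK$ :] The cone $x_0x_2=x_1^2$ in $\mathbf P^3$, with vertex
$(0:0:0:1)$.
\end{itemize}

The word {\em rational} always means defined over $\F$. We write
$f=(a,b,c)$ for the binary form $au^2+2buv+cv^2$, and put
$\disc(f)=b^2-ac$.

The points of $\cK$ can be written as $(u^2:uv:v^2:w)$. A rational plane
that misses the vertex meets $\cK$ in a conic $w=f(u,v)$, where $f$ is a
binary quadratic form over $\F$, and we identify the conic with $f$. Two
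conics $f$ and $f'$ have no rational point in common exactly when $f-f'$
is anisotropic. Thus a {\em partial flock} is a set $\cF$ of binary
quadratic forms over $\F$ such that
\[
\chi(\disc(f-f'))=-1\qquad\text{for all } f\ne f' \text{ in }\cF.
\]
Its {\em deficiency} is $\delta=q-|\cF|$. It is a {\em flock} if
$\delta=0$, and it is {\em maximal} if it lies in no larger partial flock.

On $k^5$ we use the quadratic form
\[
Q(x)=x_0x_2-x_1^2-x_3x_4
\]
and its polar form $\ip xy=Q(x+y)-Q(x)-Q(y)$. Let $X\subset\mathbf P^4$ be
the smooth quadric $Q=0$ and let $A=k[x_0,\dots,x_4]/(Q)$. The vectors
\[
e_\infty=(0,0,0,1,0),\qquad e_f=(c,-b,a,ac-b^2,1)
\]
are zeros of $Q$, and every zero of $Q$ with $x_4=1$ is of the form $e_f$.
We have
\begin{equation}\label{E:products}
\ip{e_f}{e_\infty}=-1,\qquad \ip{e_f}{e_{f'}}=\disc(f-f').
\end{equation}
Put $\ell_\infty=\ip x{e_\infty}=-x_4$ and $\ell_f=\ip x{e_f}$. The section
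$\ell_\infty=0$ of $X$ is the cone $\cK$, and
\begin{equation}\label{E:ell}
\ell_f(u^2,uv,v^2,w,0)=f(u,v)-w.
\end{equation}

Finally, let $x^q=(x_0^q,\dots,x_4^q)$ and
\[
D=\ip x{x^q}.
\]
This form of degree $q+1$ is invariant under the rational isometries of
$Q$. By Witt's theorem, these isometries act transitively on the non-zero
rational zeros of $Q$. On $\cK$ we have
\begin{equation}\label{E:square}
D=R_\infty^2,\qquad\text{where}\quad R_\infty=uv^q-u^qv.
\end{equation}
Since $q+1$ is even, $R_\infty$ is a form of degree $(q+1)/2$ in $u^2$,
$uv$, $v^2$, that is, an element of $A/(\ell_\infty)$.

\section{A polynomial identity and uniqueness of extensions}

\begin{lem}\label{order}
Let $S\in A$ be a form of degree $(q+1)/2$ and let $P$ be a rational point
of $X$. The order of vanishing of $S^2-D$ at $P$ is $0$ if $S(P)\ne0$, and
is exactly $2$ if $S(P)=0$.
\end{lem}

\begin{proof}
We may assume $P=(0:0:0:0:1)$. Near $P$, the quadric is parametrized by
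$(y_0,y_1,y_2,Q_0(y),1)$, where $Q_0(y)=y_0y_2-y_1^2$. In these
coordinates $D$ equals $-Q_0(y)$ plus terms of degree at least $q+1$. This
settles the case $S(P)\ne 0$. If $S(P)=0$ and $\sigma$ is the linear part
of $S$, then the expansion of $S^2-D$ begins with $\sigma^2+Q_0$, which is
not zero because $Q_0$ has rank $3$.
\end{proof}

\begin{prop}\label{glue}
Let $\cF$ be a partial flock of deficiency $\delta$ and let
$L=\ell_\infty\prod_{f\in\cF}\ell_f$. There are forms $S,G\in A$, of
degrees $(q+1)/2$ and $\delta$, such that
$S\equiv R_\infty \pmod{\ell_\infty}$ and
\begin{equation}\label{E:identity}
S^2-D=LG.
\end{equation}
If $|\cF|>(q-1)/2$, then $S$ and $G$ are unique.
\end{prop}

\begin{proof}
Let $\cF=\{f_1,\dots,f_n\}$ and write $\ell_0=\ell_\infty$,
$\ell_i=\ell_{f_i}$. By \eqref{E:products}, the corresponding zeros of $Q$
are pairwise non-orthogonal. Hence any three of them have non-zero Gram
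determinant, and any three of the $\ell_i$ are linearly independent. The
rings $A$, $A/(\ell_i)$ and $A/(\ell_i,\ell_j)$, for $i\ne j$, are domains,
since they are defined by quadratic forms of ranks $5$, $3$ and $3$. So the
$\ell_j$ are pairwise non-associate primes of $A$, and those with $j\ne i$
are pairwise non-associate primes of $A/(\ell_i)$.

By \eqref{E:square} and Witt's theorem, there are forms
$R_i\in A/(\ell_i)$ of degree $(q+1)/2$ with $R_i^2=D$. We take
$R_0=R_\infty$. In the domain $A/(\ell_i,\ell_j)$ we have $R_i=\pm R_j$.
Choose the sign of each $R_i$ so that $R_i=R_0$ in $A/(\ell_0,\ell_i)$. We
claim that then
\begin{equation}\label{E:agree}
R_i=R_j\quad\text{in } A/(\ell_i,\ell_j),\qquad\text{for all } i\ne j.
\end{equation}
Indeed, let $i,j\ge1$ and let $(u:v)$ be a zero of $f_i-f_j$ over $k$. By
\eqref{E:ell}, the forms $\ell_0$, $\ell_i$, $\ell_j$ vanish at
$(u^2,uv,v^2,f_i(u,v),0)$. At this vector both $R_i$ and $R_j$ take the
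value $uv^q-u^qv$. This value is not zero, because $f_i-f_j$ is
anisotropic and so $(u:v)$ is not rational. The claim follows.

We now construct, by induction on $i$, a form $S_i\in A$ of degree
$(q+1)/2$ with $S_i\equiv R_j \pmod{\ell_j}$ for all $j\le i$. Let $S_0$ be
any lift of $R_0$. By \eqref{E:agree}, the element $R_{i+1}-S_i$ of
$A/(\ell_{i+1})$ is divisible by each of $\ell_0,\dots,\ell_i$, hence by
their product. Lift the quotient to a form $M\in A$ and put
$S_{i+1}=S_i+\ell_0\cdots\ell_iM$.

Let $S=S_n$. Then $S^2-D$ is divisible by every $\ell_i$, hence by $L$. It
is not zero by Lemma \ref{order}, so the quotient $G$ is a form of degree
$q+1-(n+1)=\delta$.

Suppose that $S'$ is another solution. Then $S'\equiv\pm R_i\pmod{\ell_i}$.
The sign is $+$, since $S'$ and $R_i$ both reduce to the non-zero element
$R_0$ of $A/(\ell_0,\ell_i)$. Thus $L$ divides $S-S'$. If $n>(q-1)/2$, then
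$\deg L>\deg S$ and so $S=S'$.
\end{proof}

\begin{lem}\label{holes}
Let $G$ be as in Proposition \ref{glue} and put
$g(u,v,w)=G(u^2,uv,v^2,w,0)$. As a polynomial in $w$, it has degree
$\delta$ and constant leading coefficient. For
$(u,v)\in\F^2\setminus\{0\}$, its roots are the $\delta$ elements of $\F$
that are not of the form $f(u,v)$ with $f\in\cF$.
\end{lem}

\begin{proof}
The hyperplane $\ell_\infty=0$ is tangent to $X$ at $e_\infty$ and nowhere
else. So $\ell_\infty$ vanishes to order $2$ at $e_\infty$, and to order
$1$ at the other points of $\cK$. Lemma \ref{order} then gives
$G(e_\infty)\ne0$, and this number is the coefficient of $w^\delta$.

Let $w$ be one of the $\delta$ elements in the statement and let
$P=(u^2:uv:v^2:w:0)$. We have $S(P)=uv^q-u^qv=0$, so $LG$ vanishes to order
$2$ at $P$. By \eqref{E:ell}, $L$ vanishes there only to order $1$. Hence
$G(P)=0$.
\end{proof}

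The curve $g=0$ plays the role of the curve of uncovered points in
\cite{Sz1}. What we gain from \eqref{E:identity} is control of $G$ outside
the cone.

\begin{thm}\label{unique}
Let $q$ be an odd prime power. A partial flock with more than $(q-1)/2$
conics is contained in exactly one maximal partial flock.
\end{thm}

\begin{proof}
Let $\cF$ be the partial flock and let $S$ be given by Proposition
\ref{glue}. Suppose that $f\notin\cF$ and that $\cF\cup\{f\}$ is a partial
flock. The form attached to $\cF\cup\{f\}$ by Proposition \ref{glue} also
serves for $\cF$, so it is equal to $S$. Hence $\ell_f$ divides $S^2-D$.

If $f'$ is a second such conic, then $\ell_\infty\ell_f\ell_{f'}$ divides
$S^2-D$. By Lemma \ref{order}, these three linear forms have no common
rational zero on $X$, which means that $f$ and $f'$ are disjoint. So all
the conics that can be added to $\cF$ can be added simultaneously.
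\end{proof}

\section{Partial flocks of small deficiency}

In the next three statements, $\cF$ is a partial flock whose deficiency
satisfies
\begin{equation}\label{E:range}
1\le\delta\le (q+3)/4 .
\end{equation}
We lift the forms $S$ and $G$ of Proposition \ref{glue} to
$k[x_0,\dots,x_4]$. The {\em gradient} $\nabla F$ of a form $F$ is defined
by $\ip{\nabla F}{y}=\sum y_i\,\partial F/\partial x_i$. Thus
$\nabla Q=x$, $\nabla D=x^q$ and $\ip{\nabla F}{x}=(\deg F)F$.

\begin{lem}\label{normal}
There is a form $\lambda$ of degree $\delta-2$ (zero if $\delta=1$) such
that the vector $\nu=\nabla G-2\lambda x$ satisfies
\[
Q(\nu)\equiv\ip\nu x\equiv\ip\nu{x^q}\equiv0\pmod{(Q,G)}.
\]
\end{lem}

\begin{proof}
Write \eqref{E:identity} as $S^2-D=LG+WQ$ in the polynomial ring. All
congruences below are modulo $(Q,G)$. Taking gradients gives
\begin{equation}\label{E:grad}
x^q\equiv 2S\,\nabla S-L\,\nabla G-Wx .
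\end{equation}
At a common zero of $Q$, $G$, $S$ and $L$, the vector $x^q$ is therefore
proportional to $x$, so the point is rational. These four forms thus have
only finitely many common zeros in $\mathbf P^4$. Since a polynomial ring
is Cohen--Macaulay, $Q,G,S,L$ is a regular sequence (see
\cite[Ch. 18]{Ei}). In other words, $S$ is not a zero divisor modulo
$(Q,G)$, and $L$ is not a zero divisor modulo $(Q,G,S)$.

Notice that
\begin{equation}\label{E:basic}
Q(x)\equiv Q(x^q)\equiv\ip{\nabla G}{x}\equiv0,\qquad
\ip x{x^q}\equiv S^2,\qquad 2\ip{\nabla S}{x}=S.
\end{equation}
By \eqref{E:grad}, the forms $L^2Q(\nabla G)$ and $Q(x^q+Wx)$ agree modulo
$(Q,G,S)$, and $Q(x^q+Wx)\equiv WS^2$. Hence $Q(\nabla G)$ lies in
$(Q,G,S)$. Its degree is $2\delta-2$, which by \eqref{E:range} is less than
the degree of $S$. Therefore
\begin{equation}\label{E:null}
Q(\nabla G)\equiv0 .
\end{equation}

Let $J=\ip{\nabla S}{\nabla G}$. Applying $Q$ to both sides of
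\eqref{E:grad}, and using \eqref{E:basic} and \eqref{E:null}, we get
\[
0\equiv 4S^2Q(\nabla S)-2SLJ-WS^2 .
\]
After cancelling $S$, this shows that $LJ$ lies in $(Q,G,S)$, and so does
$J$. Thus $J\equiv\lambda S$ for a form $\lambda$ of degree $\delta-2$. Now
pair \eqref{E:grad} with $\nabla G$:
\[
\ip{\nabla G}{x^q}\equiv2SJ\equiv2\lambda S^2\equiv2\lambda\ip x{x^q}.
\]
This says that $\ip\nu{x^q}\equiv0$. The other two congruences follow from
\eqref{E:basic} and \eqref{E:null}.
\end{proof}

The polynomial $g$ of Lemma \ref{holes} is homogeneous when $u,v,w$ are
given the weights $1,1,2$. Let $g_1$ be an irreducible factor of $g$ over
$k$. It is homogeneous too, and we may take it monic in $w$, say of degree
$m$. Let
\[
K=k(t,\tau),\qquad g_1(1,t,\tau)=0,
\]
be its function field. We denote by $\gamma$ the genus of $K$, and by $H$
the divisor of poles of $t$, which has degree $m$. As usual, $\cL(E)$ is
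the space of functions $y$ with $\dv(y)+E\ge0$.

Since $\tau$ is integral over $k[t]$ and $\tau/t^2$ is integral over
$k[1/t]$, we have $\tau\in\cL(2H)$. By Lemma \ref{holes}, the extension
$K/k(t)$ is separable, and it is unramified above every rational point of
$\mathbf P^1$, including $\infty$. At the finite places its different
divides $(\partial g_1/\partial w)(1,t,\tau)$ (see \cite[\S3.5]{St}), and
this function lies in $\cL((2m-2)H)$. So the different has degree at most
$2m(m-1)$, and the Hurwitz formula gives
\begin{equation}\label{E:genus}
2\gamma-2\le 2m(m-2)\le 2m(\delta-2).
\end{equation}

The next lemma produces a conic that osculates the curve at a generic
point and passes through the Frobenius image of that point. Counting zeros
for such a purpose is the idea of St\"ohr and Voloch \cite{SV}.

\begin{lem}\label{osculating}
There are $a,b,c\in K^p$ such that
\begin{equation}\label{E:conic}
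a+2bt+ct^2=\tau,\qquad a+2bt^q+ct^{2q}=\tau^q .
\end{equation}
Moreover, $a,b,c\in\cL(E)$ for an effective divisor $E$ of degree
$2m(\delta-1)$.
\end{lem}

\begin{proof}
Evaluate the vector $\nu$ of Lemma \ref{normal} at $x=(1,t,t^2,\tau,0)$.
Its coordinates lie in $\cL(2(\delta-1)H)$. A prime will denote $d/dt$.
Differentiating $Q(x)=G(x)=0$ gives $\ip x{x'}=\ip{\nabla G}{x'}=0$, so
\begin{equation}\label{E:four}
Q(\nu)=\ip\nu x=\ip\nu{x^q}=\ip\nu{x'}=0 .
\end{equation}

\textbf{1}. Let $\Sigma$ be the set of the $mq$ places of $K$ at which $t$
takes a value in $\F$. The last coordinate of $\nu$ is
\[
\nu_4=-\ip\nu{e_\infty}=-\frac{\partial g}{\partial w}(1,t,\tau).
\]
By Lemma \ref{holes}, it is a unit at every place of $\Sigma$. Since
$Q(\nu)=0$, we can write $\nu=\nu_4e_f$, where $f=(a,b,c)$ has coefficients
in $K$. These coefficients lie in $\cL(E)$, where
$E=\dv(\nu_4)+2(\delta-1)H$, and they are regular on $\Sigma$.

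By \eqref{E:ell}, the relations $\ip\nu x=\ip\nu{x^q}=0$ are the equations
\eqref{E:conic}, and $\ip\nu{x'}=0$ reads $2b+2ct=\tau'$. Differentiating
\eqref{E:conic}, we find that both $t$ and $t^q$ are roots of
$a'+2b'Z+c'Z^2$. Hence
\begin{equation}\label{E:derivative}
a'+2b'Z+c'Z^2=c'(Z-t)(Z-t^q).
\end{equation}
The kernel of $d/dt$ is $K^p$, so it remains to prove that $c'=0$.

\smallskip
\textbf{2}. Consider the quadratic differential $\Omega=Q(\nu')(dt)^2$.
Since $Q(\nu)=0$, we also have $\ip\nu{\nu'}=0$, and therefore
\begin{equation}\label{E:scale}
Q((y\nu)')=y^2Q(\nu')\qquad\text{for all } y\in K .
\end{equation}
At a place $P$, choose $y$ of order $2(\delta-1)\,\ord_P H$. Then $y\nu$ is
regular at $P$, and so is $Q((y\nu)')(dt)^2=y^2\Omega$. Thus, if
$\Omega\ne0$, the divisor $\dv(\Omega)+4(\delta-1)H$ is effective. By
\eqref{E:genus} and \eqref{E:range}, its degree is
\begin{equation}\label{E:count}
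4\gamma-4+4m(\delta-1)\le 4m(2\delta-3)\le 2m(q-3).
\end{equation}

On the other hand, \eqref{E:scale} and \eqref{E:derivative} give
\[
\Omega=\nu_4^2\,(a'c'-b'^2)(dt)^2
=-\tfrac14\,\nu_4^2\,c'^2\,(t^q-t)^2(dt)^2 .
\]
The places of $\Sigma$ are unramified over $k(t)$, so $c'$ is regular on
$\Sigma$, and $\Omega$ vanishes at least twice at each place of $\Sigma$.
This makes $2mq$ zeros, more than \eqref{E:count} permits. Hence
$\Omega=0$ and $c'=0$.
\end{proof}

We now extract roots in \eqref{E:conic}, as one does for Frobenius
non-classical plane curves \cite{HV}.

\begin{prop}\label{obstruction}
If $\cF$ is not contained in a flock, then there is a power $r$ of $p$
with $1<r<q$ such that
\[
\delta\ge\frac r2\qquad\text{and}\qquad \delta\ge2+\frac{q-4}{2r+4}.
\]
\end{prop}

\begin{proof}
Suppose first that every irreducible factor of $g$ has degree $1$ in $w$.
Up to a constant, $g$ is then a product of $\delta$ factors $w-f(u,v)$,
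where the $f$ are binary quadratic forms. By Lemma \ref{holes}, these forms
take rational values on $\F^2$, so they are rational. The same lemma shows
that they are disjoint from each other and from the members of $\cF$. So
they complete $\cF$ to a flock, against the hypothesis.

We can therefore choose $g_1$ with $m\ge2$. Then $\delta\ge 2$, and
$q\ge5$ by \eqref{E:range}. Since $\tau\notin k(t)$, the functions $a,b,c$
of Lemma \ref{osculating} are not all constant. Let $r>1$ be the largest
power of $p$ for which we can write
\[
a=a_1^r,\qquad b=b_1^r,\qquad c=c_1^r,\qquad\text{with } a_1,b_1,c_1\in K.
\]

Let $P$ be a place where $t,a,b,c$ are regular. By \eqref{E:conic},
\[
\tau-a(P)-2b(P)t-c(P)t^2=(a-a(P))+2(b-b(P))t+(c-c(P))t^2 .
\]
The left-hand side is a non-zero element of $\cL(2H)$, and the right-hand
side vanishes at $P$ to order at least $r$. Hence
\[
r\le2m\le2\delta\le(q+3)/2<q .
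\]

It follows that $q/r$ is a multiple of $p$. Taking the $r$-th root of the
second equation in \eqref{E:conic} and differentiating, we see that
$t^{q/r}$ is a root of
\[
\Phi(Z)=a_1'+2b_1'Z+c_1'Z^2 .
\]
By the choice of $r$, this polynomial is not zero. Define the height of a
non-zero polynomial $\sum y_iZ^i$ over $K$ to be
$-\sum_P\min_i\ord_P(y_i)$. It is non-negative, and it is additive on
products by Gauss's lemma. So the height of $\Phi$ is at least that of
$Z-t^{q/r}$, which is $mq/r$.

The functions $a_1,b_1,c_1$ lie in $\cL(E_1)$, where
$E_1=\lfloor E/r\rfloor$. Their differentials have poles bounded by $2E_1$,
so the height of $\Phi$ is at most $2\gamma-2+2\deg E_1$. Using
\eqref{E:genus}, we get
\[
\frac{mq}{r}\le 2m(\delta-2)+\frac{4m(\delta-1)}{r},
\]
which is the second inequality of the statement.
\end{proof}

A prime $q$ leaves no room for $r$, and a partial flock with
$\delta\le(q+3)/4$ has more than $(q-1)/2$ conics. So Proposition
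\ref{obstruction} and Theorem \ref{unique} yield the main result.

\begin{thm}\label{main}
Let $q$ be an odd prime. Every partial flock of the quadratic cone of
$\PG(3,q)$ with at least $3(q-1)/4$ conics is contained in a unique flock.
\end{thm}

For the remaining fields we get the following.

\begin{thm}\label{powers}
Let $q=p^h$, with $p$ odd and $h\ge2$, and let
$\rho=p^{\lfloor h/2\rfloor}$. Every partial flock of deficiency
\[
\delta<2+\frac{q-4}{2\rho+4}
\]
is contained in a unique flock.
\end{thm}

\begin{proof}
Since $\rho\ge3$ and $q\ge 9$, the hypothesis implies
$\delta\le(q+3)/4$. Suppose that there is no such flock, and let $r$ be as
in Proposition \ref{obstruction}. The second inequality there excludes
$r\le\rho$. So $r\ge p\rho$, and $\delta\ge p\rho/2$. But $p\rho^2\ge q$
and $2\rho(p-2)\ge4$, which together give
\[
\frac{p\rho}2\ge2+\frac{q-4}{2\rho+4}.
\]
This is a contradiction. Uniqueness follows from Theorem \ref{unique}.
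\end{proof}

\noindent\textbf{Remark.} When $q=r^2$, the congruences of Lemma
\ref{normal} are also satisfied by the Hermitian form $G=\ip x{x^r}$, with
$\nu=x^r$. So these congruences alone do not force $G$ to split into
linear factors once $\delta>\sqrt q$. We do not know whether Theorem
\ref{main} holds for all odd prime powers.
\medskip

A {\em partial BLT-set} is a set of at least three rational points of $X$
such that no rational point of $X$ is orthogonal to three of them. It is a
{\em BLT-set} if it has $q+1$ points.

\begin{cor}
Let $q$ be an odd prime. Every partial BLT-set with at least $(3q+1)/4$
points is contained in a unique BLT-set.
\end{cor}

\begin{proof}
No two points of a partial BLT-set are orthogonal, since the line joining
them would lie on $X$ and contain a rational point orthogonal to a third.
So after moving one point to $e_\infty$, the others are of the form $e_f$,
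and by \eqref{E:ell} these $f$ make up a partial flock. Conversely, if
$\cF$ is a flock, then $e_\infty$ and the $e_f$ with $f\in\cF$ form a
BLT-set. This is the theorem of Bader, Lunardon and Thas \cite{BLT}, and it
also follows from \eqref{E:identity} and Lemma \ref{order}. Now apply
Theorem \ref{main}.
\end{proof}

\section{Maximal partial flocks with $(q+1)/2$ conics}\label{examples}

In this section we show how far the preceding bounds could be improved.
The examples are a variant of Fisher's flocks \cite{FT}, \cite{PT}. They
contain $(q-3)/2$ conics whose planes share a line, one fewer than in
\cite{Jo}.

Let $N$ be the norm of $\FF/\F$ and let $\omega\in\F$ be a non-square. The
ternary forms $\disc$ and $\omega(s^2-N(z))$, the latter on
$\F\oplus\FF$, have the same determinant up to squares, so they are
isometric. We may therefore regard conics as pairs $(s,z)$. Two pairs
$(s,z)$ and $(s',z')$ are disjoint exactly when
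\[
\chi\bigl((s-s')^2-N(z-z')\bigr)=1 .
\]
Let $U$ be the kernel of $N$, a cyclic group of order $q+1$, and let
\[
T=\{s\in\F:\chi(s^2-1)=1\}.
\]
Recall that $\sum_s\chi(\psi(s))=-1$ for every monic separable quadratic
polynomial $\psi$ over $\F$. In particular, $|T|=(q-3)/2$.

\begin{lem}\label{circle}
For $z,z'\in U$, the conics $(0,z)$ and $(0,z')$ are disjoint if and only
if $z/z'\notin U^2$.
\end{lem}

\begin{proof}
We may assume $z\ne z'$. Write $z/z'=\eta^2$ with $\eta\in\FF$. Then
$N(\eta)=\pm1$, and the sign is $-$ exactly when $z/z'\notin U^2$. We have
\[
-N(z-z')=(\eta-\eta^{-1})^2,\qquad
(\eta-\eta^{-1})^q=-N(\eta)(\eta-\eta^{-1}).
\]
So $-N(z-z')$ is a square in $\F$ if and only if $N(\eta)=-1$.
\end{proof}

It follows that, for each $z\in U\setminus U^2$, the set
\[
\cF_z=\{(s,0):s\in T\}\cup\{(0,1),(0,z)\}
\]
is a partial flock with $(q+1)/2$ conics.

\begin{cor}
For every odd $q$, there is a partial flock with $(q-1)/2$ conics that lies
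in at least $(q+1)/2$ maximal partial flocks.
\end{cor}

\begin{proof}
Take the intersection of the sets $\cF_z$. By Lemma \ref{circle}, no
partial flock contains two of them.
\end{proof}

\begin{prop}\label{half}
If $q>9$, then $\cF_z$ is maximal.
\end{prop}

\begin{proof}
Suppose that $(s_0,z_0)$ is disjoint from every member of $\cF_z$, and put
\[
\varphi(s)=s^2-1,\qquad\psi(s)=(s-s_0)^2-N(z_0).
\]
If $z_0=0$, then disjointness from $(0,1)$ gives $s_0\in T$, so $(s_0,z_0)$
is itself in $\cF_z$, which is absurd. Thus $\psi$ is separable. If
$\psi=\varphi$, then $s_0=0$ and $z_0\in U$. By Lemma \ref{circle}, none
of $z$, $z_0$, $z_0/z$ lies in $U^2$, which is impossible. Thus
$\psi\ne\varphi$.

Since $\chi(\psi(s))=1$ on $T$, only $s=\pm1$ can contribute to the first
sum below, and we get
\[
4\ge\sum_{s\in\F}\bigl(1+\chi(\varphi(s))\bigr)\bigl(1-\chi(\psi(s))\bigr)
=q-\sum_{s\in\F}\chi(\varphi(s)\psi(s)).
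\]
If $\varphi$ and $\psi$ have a common root, the last sum is at most $0$,
and $q\le4$. Otherwise $y^2=\varphi(s)\psi(s)$ is a curve of genus one with
two rational points at infinity, so it has at least $2q-2$ rational points.
Hasse's bound \cite[\S5.2]{St} gives $2q-2\le q+1+2\sqrt q$, that is,
$q\le9$.
\end{proof}

\noindent\textbf{Remark.} Theorem \ref{main} fails if the deficiency is
allowed to reach $(q+5)/4$. Take $q=7$, write
$\mathbf F_{49}=\mathbf F_7(i)$ with $i^2=-1$, and let $z=-2+2i$. Then
$T=\{\pm3\}$ and $\cF_z$ has deficiency $3$. Leave aside the cases $z_0=0$
and $\psi=\varphi$, which were excluded above for every $q$. A conic
$(s_0,z_0)$ disjoint from $(3,0)$ and $(-3,0)$ then has
$(s_0,N(z_0))=(0,5)$ or $(\pm3,6)$. Among these, the ones disjoint from
$(0,1)$ are $(0,-2\pm i)$ and $(\pm3,3\pm2i)$, with independent signs. For
them, $s_0^2-N(z_0-z)$ is one of the non-squares $3$, $5$, $6$. So $\cF_z$
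is maximal.
\medskip

Theorem \ref{main} and these examples together give the following.

\begin{cor}
Let $q\ge7$ be a prime and let $\delta(q)$ be the least deficiency of a
maximal partial flock that is not a flock. Then
\[
\frac{q+5}{4}\le\delta(q)\le\frac{q-1}{2}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{main} we have $4\delta(q)>q+3$, and both sides are even.
The upper bound is Proposition \ref{half} for $q\ge11$, and the preceding
remark for $q=7$.
\end{proof}

\end{document}
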